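\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SLZ}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\allowdisplaybreaks

\begin{document}

\title[Ramanujan-type identities for Dyson's rank function]
{The identities of Ramanujan type for Dyson's rank function}
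\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramanujan's identity for Dyson's rank modulo $5$ turns $R(\zeta_5,q)$ into a
modular form by subtracting two mock theta functions with base $q^{25}$. Garvan
found an analogue for each prime $p>3$ and asked about $2$, $3$ and prime powers.
We treat roots of unity of every order $M$. The base is $q^{K^2}$, where
$K=M/(M,6)$, the group is $\Gamma_0(K^2)\cap\Gamma_1(M)$, and two eta factors
turn the result into a cusp form of weight $3/2$. The base cannot be lowered,
and for $M>12$ the group cannot be enlarged. Series of exactly Ramanujan's shape
suffice if and only if neither $2$ nor $3$ divides $M$ exactly once. Finally we
extend the identities to all torsion points, and prove that together with two
three-term relations they generate every modular linear combination of
specializations of the rank function.
\end{abstract}

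\maketitle

\section{Introduction}\label{sec:intro}

Let $p(n)$ be the partition function. In order to explain Ramanujan's congruences
\[
p(5n+4)\equiv0\pmod5,\qquad p(7n+5)\equiv0\pmod7,
\]
Dyson \cite{Dy} attached to each partition its rank, which is its largest part
less its number of parts. His explanation was confirmed by Atkin and
Swinnerton-Dyer \cite{ASD}. If $N(m,n)$ counts the partitions of $n$ of rank
$m$, then
\[
R(x,q):=\sum_{n\ge0}\sum_m N(m,n)x^mq^n
=\sum_{n\ge0}\frac{q^{n^2}}{(xq;q)_n(q/x;q)_n},
\]
where $(x;q)_n=\prod_{k=0}^{n-1}(1-xq^k)$. This function is tied to the
universal mock theta function $g$ by
\[
\frac{R(x,q)}{1-x}=1+x\,g(x,q),\qquad
g(x,q)=\sum_{n\ge0}\frac{q^{n(n+1)}}{(x;q)_{n+1}(q/x;q)_{n+1}}.
\]

We write $e(t)=\exp(2\pi it)$, $\zeta_M=e(1/M)$ and $q^t=e(tz)$, where
$y=\Im z>0$. As usual $\eta(z)=q^{1/24}(q;q)_\infty$. We let
$\chi=\left(\frac{12}{\cdot}\right)$, extended by $0$ to nonintegers, and
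$H(t)=\frac12(1+\sgn t)$ with $\sgn0=0$. For rational $0\le\alpha<1$ and a root
of unity $\epsilon$ put $w=\epsilon q^\alpha$ and
\begin{equation}\label{eq:Phi}
\Phi(\alpha,\epsilon;z):=\sum_{n\ge0}\frac{q^{n^2}}{(w;q)_{n+1}(q/w;q)_n}
-H(6\alpha-1)+H(6\alpha-5)\frac{w^2}{q},
\end{equation}
except that $\Phi(0,1;z):=0$. An identity in the Lost Notebook
\cite[Eq.~(2.1.17)]{AB3} evaluates
\begin{multline*}
R(\zeta_5,q)-(\zeta_5+\zeta_5^{-1}-2)\,\Phi(\tfrac15,1;25z)\\
+(1+2\zeta_5+2\zeta_5^{-1})\,q^{-2}\,\Phi(\tfrac25,1;25z)
\end{multline*}
as a sum of four infinite products. Garvan showed that the modularity persists
for larger primes.

\begin{theorem}[{Garvan \cite[Theorem 1.2]{Ga}}]\label{thm:Garvan}
For a prime $p>3$ let
\begin{multline*}
\cR_p(z)=q^{-\frac1{24}}R(\zeta_p,q)\\
-4\chi(p)\sin\frac{\pi}{p}\sum_{a=1}^{(p-1)/2}(-1)^a\sin\frac{6\pi a}{p}\,
q^{-\frac{(p-6a)^2}{24}}\,\Phi(\tfrac ap,1;p^2z).
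\end{multline*}
Then $\eta(p^2z)\cR_p(z)$ is a weakly holomorphic modular form of weight $1$ on
$\Gamma_0(p^2)\cap\Gamma_1(p)$.
\end{theorem}

In \cite[Section 7]{Ga} he asks for an extension to $p=2,3$ and to prime powers.
We consider an arbitrary root of unity $\zeta=e(h/M)$, where $M\ge2$ and
$(h,M)=1$. Put
\[
K=\frac{M}{(M,6)},\qquad \Gamma_M=\Gamma_0(K^2)\cap\Gamma_1(M),
\]
\begin{equation}\label{eq:J}
J_K=\{j\in\Z:\ 0\le j<6K,\ \ 3\mid jK,\ \ (j+K,6)=1\},
\end{equation}
and
\[
(\epsilon,\kappa)=
\begin{cases}
\bigl((-1)^{K-1}\zeta^K,\ 1\bigr)&\text{if $9\nmid M$},\\
\bigl((-1)^{K-1}\zeta^{3K},\ (1-\zeta^{2K})^{-1}\bigr)&\text{if $9\mid M$}.
\end{cases}
\]
We will see that the order of $\epsilon$ is the product of those primes
$\ell\in\{2,3\}$ which divide $M$ exactly once. Define
\begin{multline}\label{eq:RM}
\cR_M(\zeta;z):=q^{-\frac1{24}}R(\zeta,q)\\
-\kappa\epsilon(1-\zeta)\sum_{j\in J_K}\chi(j+K)\,\zeta^{-\frac{j+K+1}{2}}\,
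q^{-\frac{(K-j)^2}{24}}\,\Phi\bigl(\tfrac{j}{6K},\epsilon;K^2z\bigr).
\end{multline}
Our first main result is

\begin{theorem}\label{thm:main}
For every $M\ge2$ the function $\eta(z)\cR_M(\zeta;z)$ is a weakly holomorphic
modular form of weight $1$ on $\Gamma_M$ with character
\[
\mu\mat abcd=(-1)^{h(c+d-1)/M}\,e\Bigl(\frac{3h^2cd}{2M^2}\Bigr),
\]
and $\eta(z)\eta(K^2z)\cR_M(\zeta;z)$ is a cusp form of weight $\frac32$, with
multiplier, on $\Gamma_M$. If $(M,6)=1$, then $\eta(M^2z)\cR_M(\zeta;z)$ is a
weakly holomorphic modular form of weight $1$ on
$\Gamma_0(M^2)\cap\Gamma_1(M)$ with trivial character.
\end{theorem}

\begin{remark}
When $M=p>3$ is prime, pairing $j=6a$ with $j=6(p-a)$ shows that
$\cR_p(\zeta_p;z)$ is Garvan's function. When $M=2,3,6$ we have $K=1$ and
$\cR_M=0$, so the theorem says nothing. Theorem \ref{thm:sharp}(ii) shows that
for these orders there is no identity with $\epsilon=1$, and Theorem
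\ref{thm:general} supplies identities with $\epsilon\ne1$. For all prime powers
other than $2$ and $3$ we have $\epsilon=1$, as in Ramanujan's identity.
\end{remark}

For example, when $M=9$ the cusp form is a multiple of $\eta(3z)^3$, and
\begin{multline}\label{eq:nine}
(1+\zeta+\zeta^{-1})R(\zeta,q)
=\frac{(q^3;q^3)_\infty^3}{(q;q)_\infty(q^9;q^9)_\infty}
+(\zeta+\zeta^{-1})\bigl(1+q\,g(q,q^9)\bigr)\\
+(\zeta^2+\zeta^{-2})\,q^2g(q^2,q^9)-(\zeta^4+\zeta^{-4})\,q^3g(q^4,q^9).
\end{multline}

To say in what sense Theorem \ref{thm:main} is best possible we normalize the
series \eqref{eq:Phi}. For rational $\alpha,\beta$ with $0\le\alpha<1$ let
\begin{equation}\label{eq:G}
G_{\alpha,\beta}(z):=e\bigl(\tfrac12\beta(1-3\alpha)\bigr)\,
q^{-\frac{(1-6\alpha)^2}{24}}\,\Phi(\alpha,e(\beta);z),
\end{equation}
and extend this to all rational $\alpha$ by
$G_{\alpha+1,\beta}=-e(\frac32\beta)G_{\alpha,\beta}$. A \emph{rank series} is a
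function $G_{\alpha,\beta}(tz+s)$ with $s,t\in\Q$ and $t>0$. Up to elementary
terms and factors, these are all the functions $R(\xi q^r,\xi'q^t)$ with
$\xi,\xi'$ roots of unity and $r,t$ rational. We call $F$ \emph{modular} if
$\eta F$ is a weakly holomorphic modular form of weight $1$ on some subgroup of
finite index in $\SLZ$.

\begin{theorem}\label{thm:sharp}
Let $\zeta$, $M$, $K$ be as above. In \textup{(i)} and \textup{(ii)} suppose that
\[
q^{-\frac1{24}}R(\zeta,q)-\sum_iC_i\,G_{\alpha_i,\beta_i}(t_iz)
\]
is modular, the sum being finite.
\begin{enumerate}
\item[(i)] If each $e(\beta_i)$ is a sixth root of unity, then $K^2$ divides the
numerator of some $t_i$.
\item[(ii)] If $\ell\in\{2,3\}$ divides $M$ exactly once and
$(M,\ell)\ne(6,3)$, then $\ell$ divides the order of some $e(\beta_i)$. Hence a
relation with all $\beta_i=0$ exists if and only if $M\not\equiv2\pmod4$ and
$M\not\equiv\pm3\pmod9$.
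\item[(iii)] Let $M\ge10$ and $M\ne12$. Then $\pm\Gamma_M$ is the group of all
matrices in $\SLZ$ which map $\cR_M(\zeta;z)$, in weight $\frac12$, to a
multiple of itself. Moreover each of $\eta(z)\cR_M$ and $\eta(K^2z)\cR_M$ has a
pole at some cusp.
\end{enumerate}
\end{theorem}

By \eqref{eq:nine}, $\cR_9$ transforms under all of $\Gamma_0(9)$, so some
restriction on $M$ is needed in (iii).

The functions $\cR_M$ belong to a larger family. Let $K$ now be any positive
integer. If $3\nmid K$ put $\delta=0$ and $\kappa=1$. If $3\mid K$ choose
$\delta=\pm\frac13$ and put $\kappa=(1-e(\delta))^{-1}$. Let
$\gamma=\frac12(K-1)+\delta$. For $\alpha,\beta\in\Q$ define
\begin{equation}\label{eq:D}
\cD_K(\alpha,\beta;z):=G_{\alpha,\beta}(z)-\sum_{j\in J_K}c_j\,G_{v_j}(K^2z),
\end{equation}
where
\begin{align*}
v_j&=\Bigl(\frac{6\alpha+j}{6K},\ K\beta+\gamma\Bigr),\\
c_j&=\kappa\,\chi(j+K)\,
e\Bigl(\frac\gamma2+\frac{(6\alpha+j)\gamma}{4K}-\frac{j\beta}4\Bigr).
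\end{align*}

\begin{theorem}\label{thm:general}
Each $\cD_K(\alpha,\beta;z)$ is modular, and its product with
$\eta(z)\eta(K^2z)$ vanishes at every cusp.
\end{theorem}

Our second main result is a converse. It says that there are essentially no
other identities of Ramanujan's type.

\begin{theorem}\label{thm:complete}
A finite linear combination of rank series is modular if and only if it is, as a
formal expression, a linear combination of expressions obtained from the
following ones by substitutions $z\mapsto tz+s$ with $s,t\in\Q$, $t>0$.
\begin{enumerate}
\item[(E)] The identically vanishing expressions
\begin{align*}
&G_{\alpha+1,\beta}(z)+e(\tfrac32\beta)G_{\alpha,\beta}(z),
&&G_{\alpha,\beta+1}(z)+e(-\tfrac32\alpha)G_{\alpha,\beta}(z),\\
&G_{\alpha,\beta}(z)+G_{-\alpha,-\beta}(z),
&&G_{\alpha,\beta}(z+1)-e(-\tfrac1{24})G_{\alpha,\alpha+\beta}(z).
\end{align*}
\item[(T)] The three-term sums
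\[
\sum_{k=0}^2e(\alpha k)\,G_{\alpha,\beta+2k/3}(z),\qquad
\sum_{k=0}^2e(-\beta k)\,G_{\alpha+2k/3,\beta}(z).
\]
\item[(P)] The functions $\cD_p(\alpha,\beta;z)$ with $p$ prime.
\end{enumerate}
Here $\alpha,\beta$ range over $\Q$. No prime can be omitted from \textup{(P)}.
\end{theorem}

We now describe the earlier work. After Zwegers' thesis \cite{Zw02}, Bringmann
and Ono \cite{BO} proved that $q^{-1/24}R(\zeta,q)$ is mock modular; see also
Zagier \cite{Za}. Bringmann, Ono and Rhoades \cite{BOR} and Ahlgren and Treneer
\cite{AT} found arithmetic progressions on which it is modular. Garvan and Sarma
\cite{GS} refined Theorem \ref{thm:Garvan}, still for primes $p>3$, by finding
the action of $\Gamma_0(p)$ on the $p$-dissection. Recently Mao \cite{Mao}
proved an analogue for Andrews' odd rank which allows composite moduli, with
Appell--Lerch sums as correction terms.

The work closest to ours is that of Hickerson and Mortenson \cite{HM17}. For
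every $M$ they write the generating function for the deviation of the rank
modulo $M$ as a sum of theta quotients and an explicit mock part. The mock part
consists of series $g(\pm q^r,q^{M^2})$ when $3\nmid M$, and of Appell--Lerch
sums when $3\mid M$. They do not determine a group. Their formula for splitting
Appell--Lerch sums \cite[Theorem 3.5]{HM14} is the counterpart for those sums of
the first assertion of Theorem \ref{thm:general}. The case $K=2$ of that
assertion is in the Lost Notebook \cite[Eq.~(12.5.3)]{AB1}. The first sum in (T)
was evaluated by Kang \cite[Theorem 1.3]{Ka}, who traces it to \cite{ASD}, and
the second is its transform under $z\mapsto-1/z$.

What we add is the following.
\begin{enumerate}
\item[(i)] For every $M$ we obtain an identity which uses only the rank function
and has the least base, together with its group and character. In particular
Ramanujan's own series suffice when $M$ is an odd multiple of $9$.
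\item[(ii)] We pass from weakly holomorphic forms to cusp forms.
\item[(iii)] We prove that the base, the root of unity $\epsilon$ and the group
are optimal, in the sense of Theorem \ref{thm:sharp}.
\item[(iv)] We find all modular linear combinations of rank series.
\end{enumerate}
The method of cancelling nonholomorphic parts is that of Jennings-Shaffer
\cite{JS} and Garvan \cite{Ga}. We retain the elliptic variable, which lets us
find the group without computing any eta-multipliers.

The plan of the paper is as follows. Section \ref{sec:prelim} collects
transformation laws and orders at cusps. In Section \ref{sec:ext} we prove
Theorems \ref{thm:general} and \ref{thm:main} and the identity \eqref{eq:nine}.
Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Theorem
\ref{thm:complete} in Section \ref{sec:all}. Section \ref{sec:end} records what
is left open.

\section{Preliminaries}\label{sec:prelim}

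\subsection{The completed rank function}
Let $\mathcal S$ be the space of periodic functions $\phi:\Q\to\mathbb C$ which
are supported on $\frac1D\Z$ for some $D$. For $u\in\mathbb C$ and $n\in\Q$ put
$E_n=e(-n^2z/24-nu/2)$, and for $\phi\in\mathcal S$ define
\[
\cN[\phi](u;z):=\frac12\sum_{n\in\Q}\phi(n)
\Bigl(\sgn n-\erf\Bigl(\bigl(n+\tfrac{6\Im u}{y}\bigr)
\sqrt{\tfrac{\pi y}{6}}\Bigr)\Bigr)E_n.
\]
For rational $k>0$ we have
\begin{equation}\label{eq:scale}
\cN[\phi](ku;k^2z)=\cN[\phi(\cdot/k)](u;z).
\end{equation}
Also
\begin{equation}\label{eq:N0}
\cN[\phi](0;z)=\frac12\sum_{n>0}\bigl(\phi(n)-\phi(-n)\bigr)
\erfc\Bigl(n\sqrt{\tfrac{\pi y}6}\Bigr)q^{-n^2/24}.
\end{equation}

\begin{lemma}\label{lem:symbol}
If $\cN[\phi](u;z)$ is meromorphic in $u$, then $\phi=0$.
\end{lemma}

\begin{proof}
The derivative $\partial\cN[\phi]/\partial\bar u$ is a nowhere vanishing
function times the Fourier series
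$\sum_n\phi(n)\,e(-n^2\bar z/24-n\bar u/2)$.
\end{proof}

Define
\[
\rho(u;z):=\frac{q^{-1/24}R(e(u),q)}{e(-u/2)-e(u/2)},\qquad
\hr:=\rho+\cN[\chi].
\]
Both functions are odd in $u$. For $A=\mat abcd\in\SLZ$ we write
$F|A=(cz+d)^{-1/2}F(Az)$, with the principal branch, and
$\eta|A=\nu_\eta(A)\eta$. For a function $f(u;z)$ and $v=(\alpha,\beta)\in\Q^2$
we put
\begin{align*}
(f\|A)(u;z)&:=(cz+d)^{-1/2}\,e\Bigl(\frac{3cu^2}{2(cz+d)}\Bigr)
f\Bigl(\frac{u}{cz+d};Az\Bigr),\\
(T_vf)(u;z)&:=e\bigl(-\tfrac32\alpha^2z-3\alpha u-\tfrac32\alpha\beta\bigr)\,
f(u+\alpha z+\beta;z).
\end{align*}
We need

\begin{theorem}[Zwegers \cite{Zw19}]\label{thm:Zw}
For $A\in\SLZ$ and $m,n\in\Z$,
\[
\hr\|A=\nu_\eta(A)^{-1}\hr,\qquad T_{(m,n)}\hr=(-1)^{m+n+mn}\hr.
\]
\end{theorem}

\begin{remark}
These are the laws of the completed level $3$ Appell function, since
$\eta\hr=\widehat A_3(u,0;z)$. Indeed $A_3(u,0;z)/\eta(z)=\rho-E_{-1}$. The
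first of Zwegers' three correction terms vanishes. After division by $\eta$, the
other two give the terms $n\equiv1$ and $n\equiv-1\pmod 6$ of $\cN[\chi]$,
together with one extra term $E_{-1}$.
\end{remark}

Let $\hr_v:=T_v\hr$. Direct calculation gives $(T_vf)\|A=T_{vA}(f\|A)$ and
\[
T_{(\alpha,\beta)}T_{(\alpha',\beta')}
=e\bigl(\tfrac32(\alpha\beta'-\alpha'\beta)\bigr)
T_{(\alpha+\alpha',\beta+\beta')}.
\]
Hence, for $A\in\SLZ$ and $m,n\in\Z$,
\begin{align}
\hr_v\|A&=\nu_\eta(A)^{-1}\,\hr_{vA},\label{eq:mod}\\
\hr_{v+(m,n)}&=(-1)^{m+n+mn}\,e\bigl(\tfrac32(m\beta-n\alpha)\bigr)\,\hr_v.
\label{eq:ell}
\end{align}
Define $\phi_v\in\mathcal S$ by
\[
\phi_v(n):=\chi(n-6\alpha)\,e\bigl(\tfrac32\alpha\beta-\tfrac12\beta n\bigr).
\]
These functions also satisfy \eqref{eq:ell}, and $\phi_{-v}(n)=\phi_v(-n)$.
Finally let $\hG_v(z):=\hr_v(0;z)$ if $v\notin\Z^2$, and $\hG_v:=0$ if
$v\in\Z^2$.

\begin{prop}\label{prop:G}
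The function $\hr_v-\cN[\phi_v]$ is meromorphic in $u$, and
\[
\hG_v(z)=G_v(z)+\cN[\phi_v](0;z).
\]
\end{prop}

\begin{proof}
Since $T_vE_m=e(-\frac32\alpha\beta-\frac12\beta m)E_{m+6\alpha}$, we have
\[
\hr_v-\cN[\phi_v]=T_v\rho
+\frac12\sum_n\phi_v(n)\bigl(\sgn(n-6\alpha)-\sgn n\bigr)E_n.
\]
The sum is finite, which proves the first claim. For the second we may assume
$0\le\alpha<1$, by \eqref{eq:ell}. If $v\in\Z^2$, then $\phi_v=\pm\chi$ is even
and all three terms vanish. Otherwise set $u=0$ and remove the factor in front
of $\Phi$ in \eqref{eq:G}. Then $T_v\rho$ gives the series in \eqref{eq:Phi}.
Only $n=6\alpha-1$ and $n=6\alpha-5$ can contribute to the finite sum, and they
give the other two terms of \eqref{eq:Phi}.
\end{proof}

\subsection{Orders at cusps}
For a finite sum $F=\sum_iC_iG_{v_i}(t_iz+s_i)$ of rank series we write
\[
\hF=\sum_iC_i\hG_{v_i}(t_iz+s_i)=F+F^-.
\]
A rational matrix of positive determinant is an element of $\SLZ$ times an upper
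triangular matrix. So by \eqref{eq:mod}, $\hF|B$ is again a sum of this kind for
every $B\in\SLZ$.

We let $\ord(\hF;B\infty)$ be the supremum of the real numbers $r$ such that
$\hF|B=O(e^{-2\pi ry})$ as $y\to\infty$, uniformly in $\Re z$. For a weakly
holomorphic form this is the usual invariant order. The order of a sum of two
functions is at least the smaller of their orders, with equality if the orders
differ.

Let $\langle\alpha\rangle$ be the distance from $\alpha$ to the nearest integer.
From \eqref{eq:Phi} and \eqref{eq:G} we read off that for $v\notin\Z^2$ the
least exponent of $q$ in $G_v$ is
\begin{equation}\label{eq:least}
\begin{cases}
-\frac1{24}(1-6\langle\alpha\rangle)^2&\text{if $\langle\alpha\rangle\le\frac16$},\\[2pt]
\langle\alpha\rangle-\frac1{24}(1-6\langle\alpha\rangle)^2>0&\text{otherwise}.
\end{cases}
\end{equation}
Compare \cite[Section 6.2]{Ga}.

\begin{prop}\label{prop:ord}
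Let $v=(\alpha,\beta)\notin\Z^2$, let $t$ be a positive integer, and let
$(a,c)=1$. Put $f=(c,t)$ and $\alpha'=(\alpha ta+\beta c)/f$. Then
\[
\ord\Bigl(\hG_v(tz);\frac ac\Bigr)\
\begin{cases}
=-\dfrac{f^2}{24t}\,(1-6\langle\alpha'\rangle)^2
&\text{if $\langle\alpha'\rangle<\frac16$},\\[6pt]
\ge0&\text{otherwise}.
\end{cases}
\]
In particular this order is at least $-f^2/24t=-\ord(\eta(tz);a/c)$.
\end{prop}

\begin{proof}
Let $B\in\SLZ$ have first column $(a,c)$. Then
$\mat t001B=B'\mat f*0{t/f}$, where $B'\in\SLZ$ has first column
$(ta/f,c/f)$. By \eqref{eq:mod}, $\hG_v(tz)|B$ is a nonzero multiple of
$\hG_{vB'}(f^2z/t+s)$ for some $s\in\Q$, and the first coordinate of $vB'$ is
$\alpha'$. Now use \eqref{eq:least} and the fact that \eqref{eq:N0} tends to $0$
as $y\to\infty$.
\end{proof}

\subsection{A criterion for modularity}
The next lemma is standard. Its last step is the pairing argument of Bruinier
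and Funke \cite{BF}.

\begin{lemma}\label{lem:crit}
For a finite sum $F$ of multiples of rank series the following are equivalent:
\textup{(a)} $F^-=0$; \textup{(b)} $\hF$ is holomorphic; \textup{(c)} $F$ is
modular.
\end{lemma}

\begin{proof}
By \eqref{eq:N0} we can write
$F^-=\sum_{m>0}C(m)\erfc(2\sqrt{\pi my})\,q^{-m}$. Then
\[
\theta:=y^{1/2}\,\overline{\partial\hF/\partial\bar z}
\]
is a nonzero constant times $\sum_{m>0}\overline{C(m)}\sqrt m\,q^m$. So (a) and
(b) are both equivalent to $\theta=0$.

By \eqref{eq:mod} and \eqref{eq:ell}, $\eta\hG_v$ has a finite orbit under
$\SLZ$ in weight $1$. Also $\eta(tz+s)/\eta(z)$ is invariant under a subgroup of
finite index. Hence $\eta\hF$ is invariant in weight $1$ under such a subgroup.
It grows at most exponentially at each cusp, so (a) implies (c).

Assume (c). Then $\eta F^-$ is invariant in weight $1$ under a subgroup $\Gamma$
of finite index, so the differential $\theta F^-\,dz$ is $\Gamma$-invariant. The
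first paragraph, applied to each $\hF|B$, shows that $\theta$ decays
exponentially at every cusp. From $\erfc(x)\le e^{-x^2}$ we get
$F^-=O(y^{-1/2})$ on the whole upper half-plane. Thus Stokes' theorem on a
fundamental domain of $\Gamma$ shows that
$d(\theta F^-dz)=y^{-1/2}|\theta|^2\,d\bar z\wedge dz$ has integral zero. Hence
$\theta=0$.
\end{proof}

\section{Extending Ramanujan's identity to every root of unity}\label{sec:ext}

We begin with a dissection of the character $\chi$. Let $K\ge1$, and let
$\delta,\gamma,\kappa$ be as in \eqref{eq:D}. For $j\in J_K$ define
$\psi_j\in\mathcal S$ by
\[
\psi_j(n):=\chi(j+K)\,\chi(m)\,e\bigl(\tfrac12\gamma(1-m)\bigr),\qquad
m=\frac{n-j}{K}.
\]

\begin{prop}\label{prop:chi}
We have $\chi=\kappa\sum_{j\in J_K}\psi_j$. Moreover $\sum_{j\in J'}\psi_j\ne0$
for every nonempty subset $J'$ of $J_K$.
\end{prop}

\begin{proof}
If $\psi_j(n)\ne0$, then $m=1-2k$ with $k\in\Z$, and $n=j+K-2Kk$ is odd. So let
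$n$ be an odd integer. There are three integers $0\le j<6K$ of the form
$n-K+2Kk$, one for each class of $k$ modulo $3$. Write
$\chi=\chi_{-3}\chi_{-4}$. For those $j$ which lie in $J_K$ we have
$\chi_{-4}(j+K)=(-1)^{Kk}\chi_{-4}(n)$, $\chi_{-4}(m)=(-1)^k$ and
$e(\gamma k)=(-1)^{(K-1)k}e(\delta k)$. Therefore
\[
\psi_j(n)=\chi_{-4}(n)\,\chi_{-3}(j+K)\,\chi_{-3}(1-2k)\,e(\delta k).
\]

\subsubsection*{Case 1} $3\nmid K$. Exactly one of the three integers lies in
$J_K$, namely the one divisible by $3$. For it,
$n\equiv(j+K)(1-2k)\pmod3$, so $\psi_j(n)=\chi(n)$.

\subsubsection*{Case 2} $3\mid K$. Now $j+K\equiv n\pmod 3$. If $3\mid n$, none
of the three lies in $J_K$. Otherwise all of them do, and the values $\psi_j(n)$
are $\chi(n)$, $-e(\delta)\chi(n)$ and $0$. Their sum is $\chi(n)/\kappa$.

\smallskip
This proves the identity. We have also seen that at any $n$ at most two of the
$\psi_j$ are nonzero, and that two nonzero values never cancel. The second claim
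follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Let $v=(\alpha,\beta)$, $n'=n-6\alpha$ and $m=(n'-j)/K$. Then
\[
\phi_{v_j}(n/K)=\chi(m)\,
e\Bigl(-(K\beta+\gamma)\Bigl(\frac{6\alpha+j}{4K}+\frac m2\Bigr)\Bigr),
\]
so that
\begin{equation}\label{eq:cj}
c_j\,\phi_{v_j}(n/K)=\kappa\,\psi_j(n')\,
e\bigl(-\tfrac32\alpha\beta-\tfrac12\beta n'\bigr).
\end{equation}
Since $\phi_v(n)=\chi(n')\,e(-\frac32\alpha\beta-\frac12\beta n')$, Proposition
\ref{prop:chi} gives
\begin{equation}\label{eq:phisum}
\phi_v(n)=\sum_{j\in J_K}c_j\,\phi_{v_j}(n/K).
\end{equation}
By \eqref{eq:scale} and Proposition \ref{prop:G} the nonholomorphic parts
cancel:
\begin{equation}\label{eq:Dhat}
\cD_K(\alpha,\beta;z)=\hG_v(z)-\sum_{j\in J_K}c_j\,\hG_{v_j}(K^2z).
\end{equation}
So $\cD_K$ is modular, by Lemma \ref{lem:crit}. By Proposition \ref{prop:ord},
the order of $\eta(z)\eta(K^2z)\cD_K$ at any cusp is at least the smaller of the
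orders of $\eta(z)$ and $\eta(K^2z)$, which is positive. \qed

\subsection{Proof of Theorem \ref{thm:main} -- Part 1 -- Specialization}
From now on $K=M/(M,6)$ and $v=(0,h/M)$. Note that $\zeta^{6K}=1$, and that
$\zeta^{2K}\ne1$ exactly when $3\mid M$. If $3\mid K$, that is if $9\mid M$, we
choose $\delta$ so that $e(\delta)=\zeta^{2K}$. Then the two definitions of
$\kappa$ agree, and
\[
v_j=\Bigl(\frac j{6K},\beta'\Bigr),\qquad \beta'=\frac{Kh}M+\gamma,\qquad
e(\beta')=\epsilon.
\]
By \eqref{eq:G},
\[
c_jG_{v_j}(K^2z)=\kappa\epsilon\,\chi(j+K)\,e\Bigl(-\frac{(j+K)h}{2M}\Bigr)
q^{-\frac{(K-j)^2}{24}}\Phi\bigl(\tfrac j{6K},\epsilon;K^2z\bigr),
\]
and therefore
\begin{equation}\label{eq:RD}
\cR_M(\zeta;z)=(1-\zeta)\,e\bigl(-\tfrac h{2M}\bigr)\,
\cD_K\bigl(0,\tfrac hM;z\bigr).
\end{equation}
The assertions about the cusps thus follow from Theorem \ref{thm:general}.

Let $M_0$ be the order of $\epsilon$. Since $\zeta^{3K}=(-1)^{M-1}$ we have
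$\epsilon^3=(-1)^{K+M}$, which is $-1$ exactly when $M\equiv2\pmod4$. Also
$\epsilon^2\ne1$ exactly when $3\mid M$ and $9\nmid M$. So $M_0$ is as stated in
the introduction. In particular $M_0\mid M$ and $(M_0,K)=1$.

\subsection{Proof of Theorem \ref{thm:main} -- Part 2 -- The group}
Let $A=\mat abcd\in\Gamma_M$ and $A'=\mat a{K^2b}{c/K^2}d$. We have
\[
vA-v=\Bigl(\frac{hc}M,\frac{h(d-1)}M\Bigr)\in\Z^2.
\]
So \eqref{eq:mod} and \eqref{eq:ell} give
\[
\hr_v\|A=\lambda_0\,\hr_v,\qquad \lambda_0=\mu(A)/\nu_\eta(A).
\]
Next,
\[
v_jA'-v_j=\Bigl(\frac{(a-1)j}{6K}+\frac{\beta'c}{K^2},\ \
\frac{jKb}6+\beta'(d-1)\Bigr).
\]
Here $M_0\beta'\in\Z$, and $M_0$ divides both $c/K^2$ and $d-1$. By
\eqref{eq:J}, $6\mid jK$. Thus each of $2,3$ divides $j$ or $M$, so that
$6K\mid jM$. Hence $v_jA'-v_j\in\Z^2$. Putting
$f_j(u;z)=\hr_{v_j}(Ku;K^2z)$, we find that
\[
f_j\|A=(\hr_{v_j}\|A')(Ku;K^2z)=\lambda_jf_j
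\]
for certain constants $\lambda_j$.

We claim that every $\lambda_j$ equals $\mu(A)/\nu_\eta(A)$. By
\eqref{eq:phisum}, \eqref{eq:scale} and Proposition \ref{prop:G}, the function
$\hr_v-\sum_jc_jf_j$ is meromorphic in $u$. This property is preserved by the
operator $\|A$, and hence by any polynomial in it. Suppose that some
$\lambda\ne\mu(A)/\nu_\eta(A)$ is the eigenvalue of $f_j$ for the $j$ in a
nonempty set $J'$, and for no other $j$. Apply a polynomial which is $1$ at
$\lambda$ and $0$ at the other eigenvalues. It follows that
$\sum_{j\in J'}c_jf_j$ is meromorphic in $u$. Lemma \ref{lem:symbol} and
\eqref{eq:cj} now give $\sum_{j\in J'}\psi_j=0$, contrary to Proposition
\ref{prop:chi}. This proves the claim.

Setting $u=0$ in the terms with $v_j\notin\Z^2$, we see that $|A$ multiplies
every term of \eqref{eq:Dhat} by $\mu(A)/\nu_\eta(A)$. So $\eta\cR_M$ has weight
$1$ and character $\mu$ on $\Gamma_M$.

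Finally let $(M,6)=1$. Then $M^2\mid c$, and
$\mu(A)=(-1)^{h(c+1)(d+1)}=1$ because $c$ and $d$ are not both even. Since
$24\mid M^2-1$, the quotient $\eta(M^2z)/\eta(z)$ is a modular function on
$\Gamma_0(M^2)$. This gives the last assertion. \qed

\subsection{The rank mod $9$}
The rank modulo $9$ was studied by Santa-Gadea \cite{SG}. We prove
\eqref{eq:nine} as an illustration. Here $K=3$, $\beta'\in\Z$, and the first
coordinates of the $v_j$ are the numbers $k/9$ with $0<k<9$, $3\nmid k$.

By Proposition \ref{prop:ord}, $\ord(\cR_9;a/c)$ is at least $-\frac1{216}$ if
$(c,9)=1$ and at least $-\frac1{24}$ if $(c,9)=9$. If $(c,9)=3$, every term of
\eqref{eq:Dhat} has $f^2/t=1$ and $\langle\alpha'\rangle=\frac13$. The
nonholomorphic parts at this cusp cancel by Lemma \ref{lem:crit}, so
\eqref{eq:least} shows that the order is at least $\frac7{24}$.

These three numbers are the exact orders of $\eta(3z)^3/(\eta(z)\eta(9z))$.
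Dividing $\cR_9$ by this product gives a modular function without poles, which
is constant. The coefficient of $q^{-1/24}$ in \eqref{eq:RM} shows that the
constant is
\[
1+\frac{(1-\zeta)(\zeta^{-3}+\zeta^{-1})}{1-\zeta^6}
=\frac1{1+\zeta+\zeta^{-1}}.
\]
Pairing $j$ with $18-j$ and using $g(x,q)=g(q/x,q)$ gives \eqref{eq:nine}.

\section{The least base and the largest group}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:sharp}(i) and (ii)}
Let $\beta=h/M$. Since $R(\zeta,q)=R(\zeta^{-1},q)$, we may assume that $h=1$
when $M\mid6$. In \eqref{eq:N0}, the series $G_{\alpha_i,\beta_i}(t_iz)$
contributes only exponents of the form $-t_in^2/24$ with $n\in\Q$. So Lemma
\ref{lem:crit} gives a relation
\begin{equation}\label{eq:rel}
\phi_{0,\beta}(n)-\phi_{0,-\beta}(n)
=\sum_{t_i=k_i^2}C_i'\bigl(\phi_{\alpha_i,\beta_i}(n/k_i)
-\phi_{-\alpha_i,-\beta_i}(n/k_i)\bigr),
\end{equation}
where the sum is over the $i$ for which $t_i$ is the square of a rational
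$k_i>0$.

For $\phi\in\mathcal S$ and $\xi\in\Q$ consider the mean value
\[
\lim_{X\to\infty}\frac1X\sum_{0\le n<X}\phi(n)\,e(n\xi/12).
\]
For $\phi=\chi$ it equals $\chi(\xi)/\sqrt{12}$, by the evaluation of the Gauss
sum. For $\phi(n)=\phi_{\alpha_i,\beta_i}(n/k_i)$ it is therefore a multiple of
$\chi(k_i\xi-6\beta_i)$.

Take $\xi=6\beta+m$ with $(m,6)=1$. The mean value of the left side of
\eqref{eq:rel} is
\[
\bigl(\chi(m)-\chi(m+12\beta)\bigr)/\sqrt{12}.
\]
If $M\nmid6$ this is nonzero, since $12\beta$ is not an even integer. By
inspection it is also nonzero if $M=2$ or $3$, and if $M=6$ and
$m\equiv1\pmod3$. For every such $m$ we conclude that
\begin{equation}\label{eq:support}
\text{some $k_i\xi\pm6\beta_i$ is an integer prime to $6$.}
\end{equation}

For (i) take $m=1$. Since $6\beta_i\in\Z$, we get $k_i\xi\in\Z$. The denominator
of $\xi$ is $K$, so $K$ divides the numerator of $k_i$.

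For (ii) note that $6\beta$ is an $\ell$-adic unit. Choose $m\equiv1\pmod{6/\ell}$
with $m\equiv-6\beta\pmod{\ell^r}$. This $m$ is one of those allowed above. If
$r$ is large, then every $k_i\xi$ has positive $\ell$-adic valuation. By
\eqref{eq:support} some $6\beta_i$ is an $\ell$-adic unit, so $\ell$ divides the
order of $e(\beta_i)$. This also proves the necessity of the congruence
conditions; for $M=6$ use $\ell=2$. They are sufficient by Theorem
\ref{thm:main}, since they imply $\epsilon=1$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(iii)}
By \eqref{eq:RD} and \eqref{eq:Dhat} we may replace $\cR_M$ by
\[
\cD=\hG_v-P,\qquad v=(0,h/M),\qquad P=\sum_jc_j\hG_{v_j}(K^2z).
\]
Let $\ell$ be the least prime factor of $K$. Call a cusp \emph{deep} if the
order of $\cD$ there is less than $-\frac1{24}(K/\ell)^2$. If $K^2\nmid c$, then
$(c,K^2)\le K^2/\ell$. So by Proposition \ref{prop:ord} every deep cusp $a/c$
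has $K^2\mid c$.

\subsubsection*{Step 1} \emph{A deep cusp exists.}
Let $j_0$ be the least $j\in J_K$ with $v_j\notin\Z^2$. If $(K,6)=1$, then
$j_0=6$ when $M=K$ and $j_0=0$ otherwise. If $(K,6)=2,3,6$, then $j_0=3,2,1$
respectively. Hence
\[
K-j_0>K/\ell
\]
unless $M\in\{5,7\}$ or $K\in\{2,3,4\}$. In our range the only exceptions are
$M=18$ and $M=24$.

Suppose first that $M\ne18,24$. We show that $q^{-(K-j_0)^2/24}$ occurs in
\eqref{eq:RM}, so that $\infty$ is deep. If $j_0=0$ it arises from the term
$j=0$ alone, by \eqref{eq:least}. If $j_0>0$ it arises from $j=j_0$ and
$j=6K-j_0$, and the ratio of the two coefficients is
$\pm\epsilon^2\zeta^{j_0-3K}$. If this ratio were $-1$, then taking sixth powers
would give $M\mid6j_0$, that is $K\mid j_0$. This is impossible since
$0<j_0<K$.

For $M=18,24$ we apply Proposition \ref{prop:ord} at the cusp $1/K^2$, where the
$j$th term has $\alpha'=j/6K+\beta'$. If $M=24$, then $K=4$,
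$\beta'\equiv\pm\frac13\pmod1$ and $j\in\{3,9,15,21\}$. Exactly one $j$ has
$\langle\alpha'\rangle<\frac16$, and for it $\langle\alpha'\rangle=\frac1{24}$.
So the order of $\cD$ is $-\frac9{24}<-\frac4{24}$.

If $M=18$, then $K=3$ and $\beta'\equiv\frac12\pmod1$. Only $j=8,10$ have
$\langle\alpha'\rangle<\frac16$, and both have
$\langle\alpha'\rangle=\frac1{18}$. In \eqref{eq:RM} these two terms involve the
same function, with coefficients proportional to $\zeta^{-6}$ and $\zeta^{-7}$.
They do not cancel, so the order is $-\frac4{24}<-\frac1{24}$.

\subsubsection*{Step 2} \emph{The group.}
Suppose that $A=\mat abcd\in\SLZ$ and $\cD|A=\lambda\cD$. Then $\lambda\ne0$,
and $A$ permutes the deep cusps. If $B\infty$ is deep, then $B$ and $AB$ both
lie in $\Gamma_0(K^2)$. Hence $A\in\Gamma_0(K^2)$. By \eqref{eq:mod},
\begin{equation}\label{eq:two}
\nu_\eta(A)^{-1}\hG_{vA}-\lambda\hG_v=P|A-\lambda P,
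\end{equation}
and the right side is a linear combination of functions $\hG_{v'}(K^2z)$.

Consider a cusp $r/s$ with $hs\equiv1\pmod M$. The residue of $r$ modulo $M$ may
be prescribed freely. Since $(s,K)=1$, both $P$ and the right side of
\eqref{eq:two} have order at least $-1/24K^2$ there. On the other hand
\begin{equation}\label{eq:pole}
\ord\Bigl(\hG_v;\frac rs\Bigr)=-\frac1{24}\Bigl(1-\frac6M\Bigr)^2
<-\frac1{24K^2},
\end{equation}
because $M-6>(M,6)$ in our range. So $\hG_{vA}$ must have the same order as
$\hG_v$ at $r/s$. By Proposition \ref{prop:ord} this means that
\[
hcr+d\equiv h(cr+ds)\equiv\pm1\pmod M
\]
for every residue $r$. Taking $r\equiv0$, and replacing $A$ by $-A$ if
necessary, we get $d\equiv1$. Taking $r\equiv1,2$ we see that each of $hc$ and
$2hc$ is congruent to $0$ or $-2$. As $M>4$, this forces $M\mid c$. Thus
$A\in\pm\Gamma_M$. The reverse inclusion is Theorem \ref{thm:main}.

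Lastly, $\eta(z)\cD$ has a pole at each deep cusp, and by \eqref{eq:pole}
$\eta(K^2z)\cD$ has a pole at $r/s$. \qed

\section{All modular combinations of rank series}\label{sec:all}

We first find the linear relations among the functions $\phi_v$.

\begin{prop}\label{prop:kernel}
For all $\alpha,\beta\in\Q$,
\begin{equation}\label{eq:three}
\sum_{k=0}^2e(\alpha k)\,\phi_{\alpha,\beta+2k/3}=0,\qquad
\sum_{k=0}^2e(-\beta k)\,\phi_{\alpha+2k/3,\beta}=0.
\end{equation}
Every linear relation among the $\phi_v$ is a linear combination of these and of
\begin{equation}\label{eq:per}
\phi_{\alpha+1,\beta}+e(\tfrac32\beta)\phi_{\alpha,\beta}=0,\qquad
\phi_{\alpha,\beta+1}+e(-\tfrac32\alpha)\phi_{\alpha,\beta}=0.
\end{equation}
\end{prop}

\begin{proof}
At $n=6\alpha+m$ the two sums in \eqref{eq:three} are multiples of
$\chi(m)\sum_ke(-km/3)$ and of $\sum_k\chi(m-4k)$. Both vanish.

The function $\phi_{\alpha,\beta}$ is supported on $6\alpha+1+2\Z$, and it is an
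eigenfunction of $n\mapsto n+6$ with eigenvalue $-e(-3\beta)$. So any relation
splits into relations in each of which $v$ lies in a single class modulo
$\frac13\Z^2$. By \eqref{eq:per} we need only consider the nine functions
\[
\phi_{\alpha+2k/3,\,\beta+2l/3}\qquad(0\le k,l\le2).
\]
They span a space of dimension at least $3$. Indeed $\phi_{\alpha,\beta}$ and
$\phi_{\alpha,\beta+2/3}$ are not proportional, and both vanish at $6\alpha+3$,
whereas $\phi_{\alpha+2/3,\beta}$ does not. Hence their relations form a space
of dimension at most $6$.

From \eqref{eq:three} we get one relation for each $k$, with coefficient
$e(\alpha l+2kl/3)$ in position $(k,l)$. We also get one for each $l$, with
coefficient $e(-\beta k-2kl/3)$ in position $(k,l)$. It remains to show that
these six are independent. A dependence amounts to numbers $x_k,y_l$ with
\[
x_k\,e(\beta k)\,e(4kl/3)=y_l\,e(-\alpha l)\qquad(0\le k,l\le2).
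\]
The equations with $kl=0$ show that the six numbers $x_ke(\beta k)$ and
$y_le(-\alpha l)$ are equal. The equation with $k=l=1$ then shows that they
vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complete}}
For each expression $F$ in (E) we have $\hF=0$, by \eqref{eq:mod},
\eqref{eq:ell} and the oddness of $\hr$. So $F=0$ by Lemma \ref{lem:crit}. The
sums in (T) are modular by \eqref{eq:three} and Lemma \ref{lem:crit}, and those
in (P) by Theorem \ref{thm:general}. The condition $F^-=0$ is preserved by
$z\mapsto tz+s$. This proves one direction.

Conversely, let $F=\sum_iC_iG_{v_i}(t_iz+s_i)$ be modular. We compute with
formal expressions modulo the span $W$ of those listed in the theorem, and must
show that $F\equiv0$.

Using (P) once for each prime factor of a positive integer $L$, we may replace
$G_v(tz+s)$ by a linear combination of series $G_{v'}(L^2tz+L^2s)$. Choose
positive integers $L_i$ so that each $L_i^2s_i$ is an integer, and so that
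$L_i^2t_i$ depends only on the class of $t_i$ modulo rational squares. The last
expression in (E) removes the integer shifts. Thus we may assume that
\[
F=\sum_t\sum_vC_{t,v}\,G_v(tz),
\]
where the numbers $t$ lie in distinct square classes. By the third expression in
(E) we may also assume that $C_{t,-v}=-C_{t,v}$. Then each function
$\phi^{(t)}=\sum_vC_{t,v}\phi_v$ is odd.

By Lemma \ref{lem:crit}, $\sum_t\cN[\phi^{(t)}](0;tz)=0$. In \eqref{eq:N0} the
exponents $-tn^2/24$ belonging to different $t$ are distinct. So each
$\phi^{(t)}$ is also even, and is therefore zero. By Proposition
\ref{prop:kernel}, $\sum_vC_{t,v}G_v$ is a formal linear combination of the sums
(T) and the first two expressions in (E). Hence $F\in W$.

Finally fix a prime $p$. In each generator of $W$, other than those coming from
$\cD_p$, all the series $G_v(tz+s)$ have the same $p$-adic valuation of $t$. If
$\cD_p(0,\frac12;z)$ were a combination of such generators, then so would be its
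part of valuation zero, which is $G_{0,1/2}(z)$. But $\phi_{0,1/2}$ is not even,
so $G_{0,1/2}$ is not modular. \qed

\section{Concluding remarks}\label{sec:end}

Theorem \ref{thm:sharp}(iii) covers every $M$ with $K>1$ except
$M=4,5,7,8,9,12$. Its first assertion fails for $M=9$, and we have made no claim
for the other five values. We have also not determined the least number of rank
series with base $q^{K^2}$ that can replace the sum in \eqref{eq:RM}.

The proof of Theorem \ref{thm:complete} is constructive. Given a linear
combination of rank series, it decides by finite linear algebra whether the
combination is modular, and if so it writes the combination in terms of (E), (T)
and (P). No Fourier coefficient of the rank function has to be computed.

\end{document}
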